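\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\bub}{\mathbf{A}_{\lambda_i,\,\xi_i}}
\newcommand{\Pl}{\mathbf{P}_\ell}
\newcommand{\sect}[1]{\par\bigskip\bigskip\noindent{\large\bf \S\,#1}\par\nobreak\medskip}
\newcommand{\sub}[1]{\par\bigskip\noindent{\bf \S\,#1}\ \ }
\newcommand{\stm}[1]{\par\medskip\noindent{\bf #1}\ \ }
\newcommand{\qed}{\hfill$\square$\par\medskip}

\title{\bf A Short Proof of the Refined Estimate\\ for Simple Blow-ups on $S^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Adapting a method of Khuri, Marques and Schoen, Leung found the second term in the expansion of solutions of the prescribed scalar curvature equation on $S^n$, $n\ge4$, near a simple blow-up point. We give a short proof of his theorem. One barrier function shows that the rescaled difference between the solution and the bubble converges uniformly. The correction term, and the conditions needed for it to exist, are then read off from the limit. The same argument gives an expansion without Leung's hypothesis on the iterated Laplacian of the Taylor polynomial of the curvature.
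\end{abstract}

\noindent{\bf AMS Classification}: Primary 35J60; Secondary 35B44, 53C21.

\sect{1.\ \ Introduction.}

This article concerns sequences $\{u_i\}$ of positive solutions of
\[
\Delta_1u-\tilde c_n\,n(n-1)\,u+(\tilde c_n\mathcal K)\,u^{\frac{n+2}{n-2}}=0\qquad\text{on } S^n. \tag{1.1}
\]
The function $\mathcal K>0$ is fixed, $\Delta_1$ is the Laplacian of the round metric, and $\tilde c_n=\frac{n-2}{4(n-1)}$. Let $\mathcal P$ be the stereographic projection from the north pole $\mathbf N$, and put
\[
v_i(y)=u_i(\mathcal P^{-1}y)\Big(\frac2{1+|y|^2}\Big)^{\frac{n-2}2},\qquad K=\mathcal K\circ\mathcal P^{-1}. \tag{1.2}
\]
Then
\[
\Delta v_i+(\tilde c_nK)\,v_i^{\frac{n+2}{n-2}}=0\qquad\text{in }\R^n. \tag{1.3}
\]

\sub{1\,a.\ Blow-up points.}
A point is a \emph{blow-up point} if $\{u_i\}$ is unbounded in each of its neighborhoods. We suppose that there are finitely many, that the south pole is one of them, and that $\mathbf N$ is not. Their images in $\R^n$ are $\hat Y_0=0,\hat Y_1,\dots,\hat Y_k$, with $k\ge0$. Fix a ball $B=\{|y|<\rho_o\}$ whose closure contains no $\hat Y_j$ with $j\geq 1$, and choose $\xi_i\in\overline B$ and $\lambda_i>0$ so that
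\[
v_i(\xi_i)=\max_{\overline B}v_i=\lambda_i^{-\frac{n-2}2}. \tag{1.4}
\]
When $0$ is a \emph{simple} blow-up point (see \S\,2\,a) and $\tilde c_nK(0)=n(n-2)$, the first approximation to $v_i$ is the bubble
\[
\bub(y)=\Big(\frac{\lambda_i}{\lambda_i^2+|y-\xi_i|^2}\Big)^{\frac{n-2}2}. \tag{1.5}
\]
Leung \cite{Leung} determined the next term, uniformly on a ball of fixed size.

\sub{1\,b.\ Statement of the main result.}
Three pieces of data enter.

\medskip\noindent{\bf I)}\ \emph{The Taylor polynomial of $K$.} We assume that
\[
\tilde c_nK(y)=n(n-2)-\Pl(y)+O(|y|^{\ell+1})\quad\text{in }\overline B,\qquad 2\le\ell\le n-2, \tag{1.6}
\]
where $\Pl$ is a homogeneous polynomial of degree $\ell$. With $r=|Y|$, it has a unique decomposition
\[
\Pl(Y)=\sum_{m=0}^{\ell}r^{\ell-m}\,p_m(Y), \tag{1.7}
\]
in which $p_m$ is a homogeneous harmonic polynomial of degree $m$, and $p_m=0$ when $\ell-m$ is odd. Define
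\[
\Gamma(Y)=-\sum_{\substack{m+2J=\ell\\ m\ge2,\ J\ge0}}p_m(Y)\sum_{j=0}^{J}
\frac{\alpha_{m,j+1}\cdots\alpha_{m,J}}{\beta_{m,j}\cdots\beta_{m,J}}\;r^{2j}, \tag{1.8}
\]
where an empty product is $1$, and
\[
\alpha_{m,j}=2j\,(2j+2m+n-2),\qquad \beta_{m,j}=(n-2j)(2j+2m-2). \tag{1.9}
\]
The denominators in (1.8) are positive, since $m\ge2$ and $2j<n$. So $\Gamma$ is a polynomial of degree at most $\ell$, without constant or linear terms.

\medskip\noindent{\bf II)}\ \emph{The position of the maximum.} We assume that
\[
|\xi_i|=o(\lambda_i). \tag{1.10}
\]

\noindent{\bf III)}\ \emph{The other blow-up points.} Along a subsequence (see \S\,2\,b), there are numbers $\mathcal A_j\ge0$ such that, locally uniformly away from the blow-up points,
\[
\lambda_i^{-\frac{n-2}2}v_i(y)\longrightarrow\frac1{|y|^{n-2}}+H(y),\qquad H(y)=\sum_{j=1}^k\frac{\mathcal A_j}{|y-\hat Y_j|^{n-2}}. \tag{1.11}
\]
The harmonic term in Leung's estimate \cite[(6.58)]{Leung} is
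\[
O_{\mathrm H,i}(y)=\lambda_i^{\frac{n-2}2}\Big[H(y-\xi_i)-H(0)+\frac{H(0)}{c}\,\lambda_i\,\tilde{\mathcal R}\Big(\frac{y-\xi_i}{\lambda_i}\Big)\Big]. \tag{1.12}
\]
Here $c>0$ is a fixed number, and $\tilde{\mathcal R}$ is a fixed smooth function equal to $|Y|$ for $|Y|\ge1$. Their choice will not matter.

\stm{Main Theorem 1.13} (Leung \cite[Main Theorem 1.14]{Leung}).
{\it Let $n\ge4$, let $\mathcal K\in C^{n+4}(S^n)$ be positive, and let $\{u_i\}\subset C^{n+4}(S^n)$ be positive solutions of {\rm(1.1)} whose blow-up points are as in {\rm\S\,1\,a}. Assume the following.
\begin{itemize}
\item[\rm(1.14)] $0$ is a simple blow-up point of $\{v_i\}$.
\item[\rm(1.15)] Conditions {\rm(1.6)} and {\rm(1.10)} hold.
\item[\rm(1.16)] If $\ell$ is odd, or if $\ell=n-2$ is even and $k\ge1$, then $\Delta^{\lfloor\ell/2\rfloor}\Pl\equiv0$.
\end{itemize}
Then, along a subsequence, uniformly for $y\in\overline B$ and with $Y=(y-\xi_i)/\lambda_i$,}
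\[
v_i(y)-\bub(y)-\lambda_i^{\ell+1}\,\Gamma(Y)\,[\bub(y)]^{\frac n{n-2}}-O_{\mathrm H,i}(y)
=o\Big(\lambda_i^{\ell-\frac{n-2}2}\Big). \tag{1.17}
\]

In \cite{Leung} the polynomial $\Gamma$ is produced by a recursion in two indices. It is the same polynomial as (1.8); see Remark 4.8.

\sub{1\,c.\ The role of condition (1.16).}
Our argument uses (1.16) only in its last step. Before that it proves the following statement.

\stm{Theorem 1.18.}
{\it Keep the hypotheses of Main Theorem {\rm1.13}, except {\rm(1.16)}. Put $h=H(0)$ if $\ell=n-2$, and $h=0$ if $\ell<n-2$. Then
\[
p_1\equiv0,\qquad p_0=2n(n-1)\,h, \tag{1.19}
\]
and, along a subsequence, uniformly for $y\in\overline B$,}
\[
\begin{split}
v_i(y)={}&\bub(y)+\lambda_i^{\ell+1}\big[\Gamma(Y)+h|Y|^n\big][\bub(y)]^{\frac n{n-2}}\\
&+\lambda_i^{\frac{n-2}2}\big[H(y)-H(0)\big]+o\Big(\lambda_i^{\ell-\frac{n-2}2}\Big).
\end{split}\tag{1.20}
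\]

As we shall see in \S\,5\,c, condition (1.16) is therefore automatic when $\ell$ is odd. When $\ell=n-2$ it forces $H\equiv0$. The case in which the other blow-up points do contribute at this order is covered by (1.20). Relations like (1.19) are usually derived from Pohozaev identities; cf.\ \cite{Li1,Li2} and \cite[Proposition 6.1]{Leung}.

\sub{1\,d.\ The proof and its sources.}
To estimate the difference between a solution and a bubble, one divides it by its maximum and applies a Liouville theorem to the limit. This idea is due to Chen and Lin \cite{ChenLin}. Marques \cite{Marques} used it for the Yamabe problem, with the exact linearization that we adopt in \S\,3. Khuri, Marques and Schoen \cite{KMS} introduced correction terms of the form (polynomial)$\,\times(1+r^2)^{-n/2}$. In \cite{KMS} and \cite{Leung}, and in later work on related equations such as \cite{GKW,KL}, the correction is constructed first and the remainder is estimated afterwards.

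We take these steps in the opposite order, which simplifies the proof in three ways.

First, no correction term is present when we pass to the limit. So there is no quadratic or mixed remainder to estimate (cf.\ \cite[\S\,3, \S\,6\,c]{Leung}).

Second, the limit is itself a solution of the linearized equation. Its solvability conditions therefore hold automatically, and the Pohozaev analysis of the sequence \cite[\S\,A.6]{Leung} is not needed.

Third, we subtract the whole harmonic function $H$ and allow the difference to be non-zero at the origin. The maximum principle with the barrier $(1+r^2)^{-1/2}$ then gives convergence up to the boundary. This replaces the interpolation and the Green function estimates of \cite[\S\,6\,a, \S\,6\,b, \S\,A.5]{Leung}.

The separate tools are known. Barriers are common in the linear theory of gluing constructions; see for example \cite{dPKM}. Lemma 4.1 combines the non-degeneracy of the bubble \cite{BE,ChenLin} with a linear form of the Kazdan--Warner identity \cite{KW}. Explicit corrections built from harmonic polynomials appear in \cite{GKW,KMS}. We prove all that we use of these. Apart from textbook facts on elliptic equations and spherical harmonics, we quote only Li's first order estimates \cite{Li1}, on which \cite{Leung} also rests.

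\sub{1\,e.\ Conventions.}
The letter $C$ denotes positive constants independent of $i$. We take $i$ large and do not relabel subsequences. Throughout,
\[
b=(1+r^2)^{-1/2},\qquad U=b^{n-2},\qquad q=n(n+2)\,b^4,\qquad \Lin=\Delta+q .
\]
For real $s$, differentiation gives
\[
\nabla b^s=-s\,b^{s+2}\,Y,\qquad \Delta b^s=s(s+2-n)\,b^{s+2}-s(s+2)\,b^{s+4}. \tag{1.21}
\]
The case $s=n-2$ is the equation $\Delta U+n(n-2)U^{\frac{n+2}{n-2}}=0$, whose linearization at $U$ is $\Lin$. The hypotheses of Theorem 1.18 are in force from now on.

\sect{2.\ \ First order estimates at a simple blow-up point.}

\sub{2\,a.\ The definition and Li's estimates.}
We use Schoen's notion, called \emph{isolated simple} in \cite{Li1}. The origin is a simple blow-up point if there are local maximum points $y_i\to0$ of $v_i$ with $M_i:=v_i(y_i)\to\infty$, and a fixed $\rho>0$, such that
\begin{itemize}
\item $v_i(y)\le C|y-y_i|^{-\frac{n-2}2}$ for $0<|y-y_i|<\rho$, and
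\item $t^{\frac{n-2}2}$ times the mean of $v_i$ over $\{|y-y_i|=t\}$ has exactly one critical point in $0<t<\rho$.
\end{itemize}
Put $\mu_i=M_i^{-2/(n-2)}$. Propositions 2.1 and 2.3 of \cite{Li1} apply at such a point whenever $K$ is positive and $C^1$. With the normalization $\tilde c_nK(0)=n(n-2)$, they give a subsequence and a fixed ball $B'$ centered at $0$ for which
\begin{align}
M_i^{-1}v_i(y_i+\mu_iY)&\to U(Y)&&\text{in }C^2_{\rm loc}(\R^n),\tag{2.1}\\
M_i\,v_i(y)&\le C|y-y_i|^{2-n}&&\text{in }B'\setminus\{y_i\},\tag{2.2}\\
M_i\,v_i(y)&\to|y|^{2-n}+g(y)&&\text{in }C^2_{\rm loc}(B'\setminus\{0\}),\tag{2.3}
\end{align}
where $g$ is harmonic in $B'$.

\sub{2\,b.\ The harmonic limit and the change of center.}
The complement of the blow-up set in $S^n$ is connected, and $\{u_i\}$ is locally bounded on it. By (2.2) and the Harnack inequality, $\{M_iu_i\}$ is locally bounded there too. Hence (2.2) holds on $\overline B\setminus\{y_i\}$. Moreover, a subsequence of $M_iv_i$ converges locally uniformly on $\R^n\setminus\{\hat Y_0,\dots,\hat Y_k\}$ to a non-negative harmonic function, which is $O(|y|^{2-n})$ at infinity. By the theorems of B\^ocher and Liouville, this limit is $\sum_{j=0}^k\mathcal A_j|y-\hat Y_j|^{2-n}$ with $\mathcal A_j\ge0$. By (2.3), $\mathcal A_0=1$.

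Since $v_i(\xi_i)\ge M_i$, (2.2) gives $|\xi_i-y_i|\le C\mu_i$. As $U$ attains its maximum only at $0$, (2.1) then gives $|\xi_i-y_i|=o(\mu_i)$ and $\lambda_i/\mu_i\to1$. This proves (1.11), and allows us to rescale about $\xi_i$. Put
\[
V_i(Y)=\lambda_i^{\frac{n-2}2}v_i(\xi_i+\lambda_iY),\qquad \Omega_i=\{Y:\ \xi_i+\lambda_iY\in B\}.
\]
The balls $\Omega_i$ exhaust $\R^n$. From (1.4), (2.1) and (2.2),
\[
V_i(0)=1,\quad\nabla V_i(0)=0,\quad V_i\le CU\ \text{ in }\overline{\Omega}_i,\quad V_i\to U\ \text{ locally uniformly.} \tag{2.4}
\]

\sect{3.\ \ The equation for the difference.}

On $\overline\Omega_i$, with $y=\xi_i+\lambda_iY$, define
\[
E_i(Y)=V_i(Y)-U(Y)-\lambda_i^{n-2}H(y). \tag{3.1}
\]
Subtract the equations for $V_i$ and $U$. Since $H$ is harmonic in $B$, we get the exact identity
\[
\Delta E_i+q_iE_i=\lambda_i^{\ell}f_i, \tag{3.2}
\]
where
\begin{align*}
q_i&=n(n+2)\int_0^1\big[(1-t)U+tV_i\big]^{\frac4{n-2}}\,dt,\\
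f_i&=\lambda_i^{-\ell}\big[n(n-2)-\tilde c_nK(y)\big]V_i^{\frac{n+2}{n-2}}-\lambda_i^{n-2-\ell}H(y)\,q_i .
\end{align*}
By (1.6) and (1.10), the factor $\lambda_i^{-\ell}[n(n-2)-\tilde c_nK(y)]$ tends to $\Pl(Y)$ locally uniformly, and its absolute value is at most $C|Y+\xi_i/\lambda_i|^\ell\le Cb^{-\ell}$. Using (2.4) and $\ell\le n-2$, we obtain
\[
|q_i|+|f_i|\le Cb^4\quad\text{in }\Omega_i, \tag{3.3}
\]
\[
q_i\to q,\qquad f_i\to f:=\Pl\,b^{n+2}-hq\qquad\text{locally uniformly.} \tag{3.4}
\]

At the origin, (2.4) gives $E_i(0)=-\lambda_i^{n-2}H(\xi_i)$ and $\nabla E_i(0)=-\lambda_i^{n-1}\nabla H(\xi_i)$. Thus
\[
\lambda_i^{-\ell}E_i(0)\to-h,\qquad\lambda_i^{-\ell}\nabla E_i(0)\to0. \tag{3.5}
\]
Finally,
\[
\lambda_i^{2-n}E_i=\lambda_i^{-\frac{n-2}2}v_i(y)-\big(\lambda_i^2+|y-\xi_i|^2\big)^{-\frac{n-2}2}-H(y),
\]
and by (1.11) this tends to $0$ uniformly on $|y|=\rho_o$. As $\ell\le n-2$,
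\[
\max_{\partial\Omega_i}|E_i|=o(\lambda_i^\ell). \tag{3.6}
\]

\sect{4.\ \ The linearized equation.}

\sub{4\,a.\ Solutions that vanish at infinity.}

\stm{Lemma 4.1.}
{\it Let $Q$ be continuous on $\R^n$, with $Q(tY)=t^\ell Q(Y)$ for $t>0$. Suppose that $\phi\in C^2(\R^n)$ tends to $0$ at infinity and satisfies $\Lin\phi=Q\,b^{n+2}$.
\begin{itemize}
\item[\rm(i)] On $S^{n-1}$, $Q$ is orthogonal to the constants and to the linear functions.
\item[\rm(ii)] If $Q\equiv0$, $\phi(0)=0$ and $\nabla\phi(0)=0$, then $\phi\equiv0$.
\end{itemize}}

\stm{Proof.}
Identify $\R^n$ with $S^n\setminus\{\mathbf N\}$. The round metric is $4b^4|dY|^2$, its volume element is $2^nb^{2n}dY$, and the distance $d$ to $\mathbf N$ is comparable to $b$. By the covariance of the conformal Laplacian, $\psi=\phi/U$ satisfies
\[
(\Delta_1+n)\psi=\tfrac14\,b^{-n-2}\Lin\phi=\tfrac14\,Q\qquad\text{on }S^n\setminus\{\mathbf N\}.
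\]
Both $\psi=o(d^{2-n})$ and $Q=O(d^{-\ell})$ are integrable on $S^n$. Test the equation against $\eta_\varepsilon\zeta$, where $\zeta\in C^\infty(S^n)$ and $\eta_\varepsilon$ is a standard cut-off, equal to $0$ for $d\le\varepsilon$ and to $1$ for $d\ge2\varepsilon$. The terms containing derivatives of $\eta_\varepsilon$ contribute $o(\varepsilon^{2-n})\cdot O(\varepsilon^{-2})\cdot O(\varepsilon^n)=o(1)$. Hence
\[
\int_{S^n}\psi\,(\Delta_1+n)\zeta=\frac14\int_{S^n}Q\,\zeta\qquad\text{for all }\zeta\in C^\infty(S^n). \tag{4.2}
\]
The kernel of $\Delta_1+n$ is spanned by the coordinate functions of $S^n\subset\R^{n+1}$, namely $2Y_1b^2,\dots,2Y_nb^2$ and $(r^2-1)b^2$.

(i) Take these functions for $\zeta$ in (4.2). In polar coordinates $Y=r\omega$,
\[
\int_{S^{n-1}}Q\,\omega_j\,d\omega\cdot\int_0^\infty r^{\ell+n}b^{2n+2}\,dr=0,\qquad
\int_{S^{n-1}}Q\,d\omega\cdot\int_0^\infty r^{\ell+n-1}(r^2-1)\,b^{2n+2}\,dr=0 .
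\]
The first radial integral is positive. So is the second, because the substitution $r\mapsto1/r$ on $(0,1)$ turns it into
$\int_1^\infty(r^\ell-r^{-\ell})\,r^{n-1}(r^2-1)\,b^{2n+2}\,dr$.

(ii) By (4.2) and elliptic regularity, $\psi$ lies in the kernel of $\Delta_1+n$. So $\phi=[a_0(r^2-1)+a\cdot Y]\,b^n$ for some $a_0\in\R$ and $a\in\R^n$. Then $a_0=-\phi(0)=0$ and $a=\nabla\phi(0)=0$.\qed

\sub{4\,b.\ Explicit solutions.}

\stm{Lemma 4.3.} {\it With $\Gamma$ as in {\rm(1.8)},}
\[
\Lin(\Gamma\,b^n)=b^{n+2}\sum_{m\ge2}r^{\ell-m}p_m,\qquad \Lin(r^nb^n)=2n(n-1)\,r^{n-2}\,b^{n+2}. \tag{4.4}
\]

\stm{Proof.}
By (1.21) with $s=n$, every $C^2$ function $G$ satisfies
\[
\Lin(G\,b^n)=b^{n+2}\,TG,\qquad TG:=(1+r^2)\Delta G-2n\,Y\cdot\nabla G+2nG. \tag{4.5}
\]
Let $p$ be a homogeneous harmonic polynomial of degree $m$. Then $\Delta(r^{2j}p)=\alpha_{m,j}r^{2j-2}p$. Since $\alpha_{m,j}-2n(2j+m-1)=-\beta_{m,j}$, it follows that
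\[
T(r^{2j}p)=\big(\alpha_{m,j}\,r^{2j-2}-\beta_{m,j}\,r^{2j}\big)\,p. \tag{4.6}
\]
This holds for $j=0$ and for all real $j\ge1$. Taking $p=1$ and $2j=n$ gives the second identity in (4.4).

For the first, fix $m\ge2$ and $J$ with $m+2J=\ell$. The coefficients $c_j$ of $r^{2j}p_m$ in (1.8) satisfy
\[
\beta_{m,J}\,c_J=-1,\qquad\beta_{m,j}\,c_j=\alpha_{m,j+1}\,c_{j+1}\quad(0\le j<J). \tag{4.7}
\]
As $\alpha_{m,0}=0$, the sum $\sum_jc_j\,T(r^{2j}p_m)$ telescopes to $r^{2J}p_m$. Now add over $m$.\qed

\noindent{\it Remark} 4.8.\ \ By (4.5) and Lemma 4.1\,(ii), the equation $TG=\Pl$ has at most one polynomial solution of degree less than $n$ without constant or linear terms. The polynomial in \cite[Proposition 4.49]{Leung} is a solution of this kind. So is (1.8) when $p_0=p_1=0$, which is the case under the hypotheses of Main Theorem 1.13 (see \S\,5\,c). The two polynomials therefore coincide.

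\sect{5.\ \ Passage to the limit and the proof of Main Theorem 1.13.}

\sub{5\,a.\ Uniform convergence.}

\stm{Proposition 5.1.}
{\it There is a smooth function $\Phi$ on $\R^n$, tending to $0$ at infinity, such that
\[
\Lin\Phi=\Pl\,b^{n+2}-hq,\qquad\Phi(0)=-h,\qquad\nabla\Phi(0)=0, \tag{5.2}
\]
and, along a subsequence, $\ \max_{\overline\Omega_i}|\lambda_i^{-\ell}E_i-\Phi|\to0$.}

\stm{Proof.}
Put $\Lambda_i=\lambda_i^\ell+\max_{\overline\Omega_i}|E_i|$, $\ W_i=E_i/\Lambda_i$ and $\theta_i=\lambda_i^\ell/\Lambda_i$. Then
\[
\theta_i+\max_{\overline\Omega_i}|W_i|=1. \tag{5.3}
\]
By (3.2) and (3.3), $|\Delta W_i|\le Cb^4$. By (3.6), $\varepsilon_i:=\max_{\partial\Omega_i}|W_i|\to0$. Since $n\ge4$, (1.21) with $s=1$ gives
\[
-\Delta b=(n-3)\,b^3+3\,b^5\ge b^4 .
\]
Thus the functions $Cb+\varepsilon_i\pm W_i$ are superharmonic in $\Omega_i$ and non-negative on $\partial\Omega_i$. The maximum principle yields
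\[
|W_i|\le Cb+\varepsilon_i\qquad\text{in }\overline\Omega_i. \tag{5.4}
\]

As $W_i$ and $\Delta W_i$ are bounded, $\{W_i\}$ is bounded in $C^{1,1/2}_{\rm loc}(\R^n)$. Along a subsequence, $W_i\to W$ in $C^1_{\rm loc}(\R^n)$ and $\theta_i\to\theta\in[0,1]$. By (5.4) we have $|W|\le Cb$, and so $|W_i-W|\le2C/R+\varepsilon_i$ wherever $|Y|\ge R$. Since $R$ is arbitrary,
\[
\max_{\overline\Omega_i}|W_i-W|\to0. \tag{5.5}
\]
From (3.2), (3.4) and (3.5),
\[
\Lin W=\theta f,\qquad W(0)=-\theta h,\qquad\nabla W(0)=0 .
\]
The equation holds weakly at first, and $W$ is smooth by elliptic regularity.

If $\theta=0$, then $W\equiv0$ by Lemma 4.1\,(ii), and (5.5) contradicts (5.3). Hence $\theta>0$. As $\lambda_i^{-\ell}E_i=W_i/\theta_i$, the function $\Phi=W/\theta$ has the stated properties.\qed

\sub{5\,b.\ Identifying the limit -- proof of Theorem 1.18.}
Put $\Psi=\Phi+h-h\,r^nb^n$. This $C^2$ function tends to $0$ at infinity, and it vanishes together with its gradient at the origin. Recall that $h=0$ unless $\ell=n-2$. So (5.2) and (4.4) give
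\[
\Lin\Psi=Q\,b^{n+2},\qquad Q=\Pl-2n(n-1)\,h\,r^\ell .
\]
On $S^{n-1}$, the spherical harmonic components of $Q$ of degrees $0$ and $1$ are $p_0-2n(n-1)h$ and $p_1$. Both vanish by Lemma 4.1\,(i). This proves (1.19), and shows that $Q=\sum_{m\ge2}r^{\ell-m}p_m$.

By (4.4), $\Lin(\Psi-\Gamma b^n)=0$. The function $\Gamma b^n$ also tends to $0$ at infinity and vanishes with its gradient at the origin. Lemma 4.1\,(ii) gives $\Psi=\Gamma b^n$, that is,
\[
\Phi=(\Gamma+h\,r^n)\,b^n-h .
\]
Insert this into Proposition 5.1, and note that $\lambda_i^\ell h=\lambda_i^{n-2}H(0)+o(\lambda_i^\ell)$. Uniformly on $\overline\Omega_i$,
\[
V_i=U+\lambda_i^\ell\,(\Gamma+h\,r^n)\,b^n+\lambda_i^{n-2}\big[H(y)-H(0)\big]+o(\lambda_i^\ell). \tag{5.6}
\]
Since $\bub(y)=\lambda_i^{-\frac{n-2}2}U(Y)$ and $[\bub(y)]^{\frac n{n-2}}=\lambda_i^{-\frac n2}\,b(Y)^n$, multiplying (5.6) by $\lambda_i^{-\frac{n-2}2}$ gives (1.20).\qed

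\sub{5\,c.\ Proof of Main Theorem 1.13.}
Apply $\Delta(r^{2j}p_m)=\alpha_{m,j}r^{2j-2}p_m$ repeatedly to (1.7). This shows that $\Delta^{\lfloor\ell/2\rfloor}\Pl$ is a positive multiple of $p_0$ when $\ell$ is even, and of $p_1$ when $\ell$ is odd. In particular, by (1.19), condition (1.16) always holds for odd $\ell$.

Suppose that $\ell<n-2$. Then $h=0$. Both $O_{\mathrm H,i}$ and $\lambda_i^{\frac{n-2}2}[H(y)-H(0)]$ are $O(\lambda_i^{\frac{n-2}2})$ on $\overline B$, hence $o(\lambda_i^{\ell-\frac{n-2}2})$. So (1.20) gives (1.17).

Suppose that $\ell=n-2$. If $k=0$, then $H\equiv0$. If $k\ge1$, then $p_0=0$, by parity when $\ell$ is odd and by (1.16) when $\ell$ is even. So (1.19) gives $H(0)=0$. Since every $\mathcal A_j\ge0$, we again have $H\equiv0$. Thus $h=0$ and $O_{\mathrm H,i}\equiv0$, and (1.20) is exactly (1.17).\qed

\end{document}
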